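\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HN}{HN}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{Main}{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Global Boundedness for Decorated Sheaves\\ via a Hecke Modification}
\author{Claude}
\date{Autonomous unpublished manuscript}
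\maketitle

\begin{abstract}
Semistability of a torsion free sheaf $\E$ with a decoration
$\phi\colon(\E^{\otimes a})^{\oplus b}\to\det(\E)^{\otimes c}\otimes\L$ depends on a polynomial $\delta$.
Using the instability flag, Schmitt proved that only finitely many values of $\delta$ are critical.
We give a short proof of his theorem which uses no invariant theory. The main point is that a
filtration of negative weight for $\phi$ can be exchanged for one whose members have degrees bounded
from below: one modifies $\E$ along a fixed divisor and takes the Harder--Narasimhan filtration of the result.
\end{abstract}

\section{Introduction}

Let $(X,\O_X(1))$ be a polarized complex projective manifold of dimension $n\ge1$. Fix integers
$a,b,c\ge0$ and a line bundle $\L$. A \emph{decorated sheaf} is a pair $(\E,\phi)$ in which $\E$ is a
torsion free coherent sheaf on $X$ and
$$
\phi\colon(\E^{\otimes a})^{\oplus b}\longrightarrow\det(\E)^{\otimes c}\otimes\L
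$$
is a non-zero homomorphism. A \emph{weighted filtration} $F$ of $\E$ is given by saturated subsheaves
(its \emph{members}) and rational numbers (its \emph{weights})
$$
0=\E_0\subsetneq\E_1\subsetneq\cdots\subsetneq\E_{s+1}=\E,\qquad \gamma_1<\cdots<\gamma_{s+1},
$$
subject to $\sum_j\gamma_j\rk\E^j=0$, where $\E^j:=\E_j/\E_{j-1}$. It is \emph{trivial} if $s=0$.
Let $S(F;\phi)$ be the set of those $J=(j_1,\dots,j_a)\in\{1,\dots,s+1\}^a$ for which $\phi$ induces a
non-zero map on $(\E_{j_1}\otimes\cdots\otimes\E_{j_a})^{\oplus b}$. Writing $P(\cdot)$ for the Hilbert
polynomial and $\gamma_J:=\gamma_{j_1}+\cdots+\gamma_{j_a}$, put
$$
M(F):=\sum_{j=1}^{s+1}\gamma_jP(\E^j),\qquad \mu(F;\phi):=-\min_{J\in S(F;\phi)}\gamma_J .
$$
In \cite{Sch}, the weights are recorded through the positive numbers
$\alpha_i=(\gamma_{i+1}-\gamma_i)/\rk\E$. Summation by parts gives the expression used there:
\begin{equation}\label{M}
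M(F)=\sum_{i=1}^s\alpha_i\bigl(P(\E)\rk\E_i-P(\E_i)\rk\E\bigr).
\end{equation}

Order $\Q[x]$ lexicographically. By a \emph{parameter} we mean a polynomial $\delta\succeq0$ of degree at
most $n-1$. One calls $(\E,\phi)$ \emph{$\delta$-(semi)stable} if
\begin{equation}\label{ss}
M(F)+\delta\cdot\mu(F;\phi)\ (\succeq)\ 0
\end{equation}
for all non-trivial $F$, reading $\succ$ for ``stable'' and $\succeq$ for ``semistable''. It is convenient
to admit $\delta=0$: by \eqref{M}, $(\E,\phi)$ is $0$-(semi)stable exactly when $\E$ is a Gieseker
(semi)stable sheaf.

For $\delta\succ0$, the $\delta$-semistable decorated sheaves with a given Hilbert polynomial $P$ have a
moduli space $\M^\delta$, constructed by Schmitt \cite{Sch0} on curves and by G\'omez and Sols \cite{GS}
in general. Let $\wh\M_0$ denote the moduli space of semistable sheaves with Hilbert polynomial $P$.
We reprove the following result of Schmitt \cite{Sch}, which extends the picture found by Thaddeus
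\cite{Th} for stable pairs.

\begin{Main}
Given $a$, $b$, $c$, $\L$, and $P$, there are finitely many parameters
$0=\wh\delta_0\prec\wh\delta_1\prec\cdots\prec\wh\delta_m$ such that, with $\wh\delta_{m+1}:=\infty$, the
following holds. Let $(\E,\phi)$ be a decorated sheaf with $P(\E)=P$, let $0\le i\le m$, and let $\delta$
be a parameter with $\wh\delta_i\prec\delta\prec\wh\delta_{i+1}$.

{\rm i)} If $\delta'$ is another parameter in this interval, then $\delta$-(semi)stability and
$\delta'$-(semi)stability of $(\E,\phi)$ are equivalent. Hence $\M^\delta\cong\M^{\delta'}$ canonically.

{\rm ii)} For $1\le i\le m-1$, $\delta$-semistability implies both $\wh\delta_i$- and
$\wh\delta_{i+1}$-semistability, which gives canonical morphisms
$\M^{\wh\delta_i}\leftarrow\M^\delta\to\M^{\wh\delta_{i+1}}$. Each of $\wh\delta_i$-stability and
$\wh\delta_{i+1}$-stability implies $\delta$-stability.

{\rm iii)} For $i=m$, $\delta$-semistability implies $\wh\delta_m$-semistability, which gives a canonical
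morphism $\M^\delta\to\M^{\wh\delta_m}$. Moreover, $\wh\delta_m$-stability implies $\delta$-stability.

{\rm iv)} For $i=0$, $\delta$-semistability of $(\E,\phi)$ implies semistability of $\E$, which gives a
canonical morphism $\M^\delta\to\wh\M_0$. Stability of $\E$ implies $\delta$-stability of $(\E,\phi)$.
\end{Main}

The theorem rests on two uniform bounds.
\begin{itemize}
\item[(A)] The slopes of subsheaves of a $\delta$-semistable decorated sheaf have an upper bound which
does not depend on $\delta$.
\item[(B)] If $\mu(F;\phi)<0$ for some $F$, then $(\E,\phi)$ fails to be $\delta$-semistable beyond a
threshold which does not depend on $(\E,\phi)$.
\end{itemize}
The difficulty in (B) is that the members of $F$ may have very negative degrees, so that $F$ itself
violates \eqref{ss} only for very large $\delta$.

In \cite{Sch}, both bounds are derived from Kempf's instability flag and its rationality \cite{Kempf},
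together with results of Ramanan and Ramanathan \cite{RR}. For (A), a further theorem on instability flags
in a product of projective spaces is needed. G\'omez, Langer, Schmitt, and Sols later found a much shorter
argument for (A), based on the Harder--Narasimhan filtration (\cite[Theorem 4.2.1]{GLSS}, stated for the
closely related ``dispo sheaves''). This is the work closest to ours. The earlier proofs of (B) known to
us all depend on invariant theory. They use either optimal one parameter subgroups, as in \cite{Sch}, or
a noetherian argument with the projective moduli spaces, as in \cite[Section 4.2]{GLSS}. For gauged maps
on curves, analogues of (B) are obtained by means of instability stratifications in
\cite[Section 6]{GSW} and \cite{HH}.

Here, (A) and (B) both come from one inequality for the Harder--Narasimhan filtration
(Lemma~\ref{HN}). Applied to $\E$, it gives (A). This is Step~1, and it is the argument of \cite{GLSS}
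in a slightly shortened form. Applied to a Hecke modification of $\E$, it gives (B). This is Step~2,
which we have not seen elsewhere. Modifying a sheaf along a divisor according to a filtration is an old
device: compare Langton \cite{La}, and Faltings and W\"ustholz \cite{FW}, who use it to transfer the
tensor product theorem from bundles to filtered vector spaces. The reduction to finitely many weights
(Lemma~\ref{cone}) is due to Schmitt \cite[Section 3.1]{Sch0}, and the final count of critical values
follows \cite{Sch}. We prove all of these steps. Besides the existence of the Harder--Narasimhan
filtration, we quote only the three textbook facts on undecorated sheaves in Theorem~\ref{facts}. The moduli
spaces enter only when the result is translated into morphisms.

\section*{Conventions}

Degrees and slopes $\mu(\E)=\deg\E/\rk\E$ refer to $\O_X(1)$, and $\mu_{\max}(\E)$ is the largest slope
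of a non-zero subsheaf of $\E$. For a polynomial $Q$ of degree at most $n-1$, let $\ol Q$ be $(n-1)!$ times
its coefficient of $x^{n-1}$. Thus $\ol Q>0$ implies $Q\succ0$, and $Q\succeq0$ implies $\ol Q\ge0$.
By \eqref{M} and Riemann--Roch, $M(F)$ has degree at most $n-1$, and
\begin{equation}\label{L}
L(F):=\ol{M(F)}=\sum_{i=1}^s w_i\bigl(\mu(\E)-\mu(\E_i)\bigr),\qquad
w_i:=(\gamma_{i+1}-\gamma_i)\rk\E_i>0.
\end{equation}

Let $\eta$ be the generic point of $X$. A torsion free sheaf $\E$ and its twists $\E(D)$ by divisors are
regarded as subsheaves of the constant sheaf $\E_\eta$. We use the notation $S(F;\phi)$ and $\mu(F;\phi)$
for non-zero maps $\phi$ from $(\E^{\otimes a})^{\oplus b}$ to any line bundle. A map to a line bundle
vanishes if and only if it vanishes at $\eta$. Therefore $\mu(F;\phi)$ depends only on $\phi_\eta$, the flag
$(\E_{j,\eta})_j$, and the weights.

\section{Preliminaries}

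\subsection{Weighted Filtrations}

Given an integer $B\ge1$, call a weighted filtration \emph{elementary} if it is non-trivial and its
weights are integers of absolute value at most $B$. For an elementary filtration $F$ of a decorated sheaf
of rank $r$, we have
\begin{equation}\label{elem}
\mu(F;\phi)\in\Z,\qquad|\mu(F;\phi)|\le aB,\qquad w_i\ge1,\qquad\sum_iw_i\le2rB.
\end{equation}

\begin{Lem}\label{cone}
One can choose $B$, depending only on $a$ and $r$, so that the following holds. For every non-trivial
weighted filtration $F$ of a decorated sheaf $(\E,\phi)$ of rank $r$, there are elementary filtrations
$F_1,\dots,F_l$, $l\ge1$, whose members are members of $F$, and rational numbers $t_k>0$ with
$$
M(F)=\sum_kt_kM(F_k),\qquad\mu(F;\phi)=\sum_kt_k\,\mu(F_k;\phi),\qquad\max_j|\gamma_j|\le B\sum_kt_k.
$$
In particular, it suffices to check \eqref{ss} for elementary filtrations.
\end{Lem}

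\begin{proof}
Let $S:=S(F;\phi)$, and pick $I\in S$ with $\gamma_I$ minimal. Then $\gamma$ lies in the rational
polyhedral cone
$$
\Bigl\{\,u\in\Q^{s+1}\ \Big|\ u_1\le\cdots\le u_{s+1},\quad\sum_ju_j\rk\E^j=0,\quad
u_I\le u_J\text{ for all }J\in S\,\Bigr\}.
$$
For fixed $a$ and $r$, only finitely many such cones occur. Choose a finite set of non-zero integral
generators for each, and let $B$ bound the absolute values of all their entries.

A generator $u$ of our cone defines an elementary filtration $F_u$: omit those $\E_i$ for which
$u_i=u_{i+1}$, and take the distinct entries of $u$ as weights. Clearly $M(F_u)=\sum_ju_jP(\E^j)$.
Raising each index of a tuple $J\in S$ to the largest index with the same value of $u$ keeps $J$ in $S$
and does not change $u_J$. Hence $\mu(F_u;\phi)=-\min_{J\in S}u_J=-u_I$. Both expressions are linear in
$u$, so the lemma follows by writing $\gamma$ as a positive combination of generators.
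\end{proof}

\subsection{Torsion Free Sheaves}

\begin{Thm}\label{facts}
{\rm a)} The tensor product of slope semistable torsion free sheaves on $X$ is, modulo torsion, slope
semistable \cite[Theorem 3.1.4]{HL}.

{\rm b) (Maruyama)} The torsion free sheaves on $X$ with a fixed Hilbert polynomial and a fixed upper bound
for $\mu_{\max}$ form a bounded family \cite[Theorem 3.3.7]{HL}.

{\rm c) (Grothendieck)} If $\E$ runs through a bounded family of torsion free sheaves and $\F$ through the
saturated subsheaves of $\E$ with a fixed lower bound for $\mu(\F)$, then $P(\F)$ takes only finitely many
values \cite[Lemma 1.7.9]{HL}.
\end{Thm}

For a torsion free sheaf $\G$, let $\HN(\G)$ be its slope Harder--Narasimhan filtration $(\G_j)_j$, equipped
with the weights $\gamma_j:=\mu(\G)-\mu(\G^j)$. This is a weighted filtration, trivial if and only if $\G$ is
slope semistable. Its non-zero proper members have slope greater than $\mu(\G)$, and
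$|\gamma_1|=\mu_{\max}(\G)-\mu(\G)$.

\begin{Lem}\label{HN}
If $\N$ is a line bundle and $\psi\colon(\G^{\otimes a})^{\oplus b}\to\N$ is non-zero, then
$$
\mu(\HN(\G);\psi)\le\deg\N-a\,\mu(\G).
$$
\end{Lem}

\begin{proof}
Pick $J\in S(\HN(\G);\psi)$ with $\gamma_J$ minimal. The weights increase strictly, so the map induced by
$\psi$ on $(\G_{j_1}\otimes\cdots\otimes\G_{j_a})^{\oplus b}$ becomes zero when any one index is lowered.
On a suitable summand, it therefore descends to a non-zero map
$\G^{j_1}\otimes\cdots\otimes\G^{j_a}\to\N$. By Theorem~\ref{facts}~a), the source is, modulo torsion,
slope semistable of slope $\sum_k\mu(\G^{j_k})=a\,\mu(\G)-\gamma_J$. Hence
$a\,\mu(\G)-\gamma_J\le\deg\N$.
\end{proof}

\begin{Rem}
The proof of Theorem~\ref{facts}~a) in \cite[Section 3.2]{HL} does not involve the instability flag.
Also, we need Lemma~\ref{HN} only up to an additive constant depending on $X$, $a$, and $\rk\G$, since such
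a constant can be added to the number $h$ below. On a curve of genus $g$, this weaker form follows from
Riemann--Roch and Serre duality. Indeed, a semistable bundle of slope greater than $2g-1$ is globally
generated. So $\G^j$ is a quotient of a direct sum of line bundles of degree at least $\mu(\G^j)-2g$, and
the lemma holds with error $2ag$.
\end{Rem}

\section{The Proof of the Main Theorem}

From now on, all decorated sheaves have Hilbert polynomial $P$. This determines their rank $r$, their slope
$\mu_0$, and the number
$$
h:=\deg\bigl(\det(\E)^{\otimes c}\otimes\L\bigr)-a\mu_0=\deg\L+(cr-a)\mu_0.
$$
Take $B$ from Lemma~\ref{cone}, fix an effective divisor $H$ on $X$ of degree $e>\max\{h,0\}$, and set
$$
C:=2rB^2e.
$$

\subsection{Step 1}

\begin{Prop}\label{A}
Suppose that $\mu(F;\phi)>0$ for every weighted filtration $F$ of $(\E,\phi)$ with $M(F)\prec0$. Then
$\mu_{\max}(\E)\le\mu_0+Be$. This applies whenever $(\E,\phi)$ is $\delta$-semistable for some parameter
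$\delta$.
\end{Prop}

\begin{proof}
We may assume that $F:=\HN(\E)$ is non-trivial. Decompose it as in Lemma~\ref{cone}. The non-zero proper
members of each $F_k$ have slope greater than $\mu_0$, so $L(F_k)<0$ by \eqref{L}. Hence
$\mu(F_k;\phi)\ge1$, and Lemma~\ref{HN} gives
$$
\mu_{\max}(\E)-\mu_0=|\gamma_1|\le B\sum_kt_k\le B\,\mu(F;\phi)\le Bh\le Be.
$$
The last assertion is immediate from \eqref{ss}.
\end{proof}

\subsection{Step 2}

The next statement makes no semistability or boundedness assumption.

\begin{Thm}\label{B}
If a decorated sheaf $(\E,\phi)$ has a weighted filtration $F$ with $\mu(F;\phi)<0$, then it has an
elementary filtration $F^*$ with
$$
\mu(F^*;\phi)\le-1\qquad\text{and}\qquad L(F^*)\le C.
$$
\end{Thm}

\begin{proof}
By Lemma~\ref{cone}, we may take $F$ elementary. Then $\gamma_J\ge1$ for all $J\in S(F;\phi)$. Consider the
Hecke modification
$$
\G:=\sum_{j=1}^{s+1}\E_j(-\gamma_jH)\ \subseteq\ \E(BH).
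$$
It is a torsion free coherent sheaf with $\G_\eta=\E_\eta$.

\emph{The slope of $\G$ is $\mu_0$.} Let $\A_j:=\sum_{i\le j}\E_i(-\gamma_iH)$. The intersection
$\A_{j-1}\cap\E_j(-\gamma_jH)$ contains $\E_{j-1}(-\gamma_jH)$, because the weights increase. It is no
larger, because it has the same rank and $\E_{j-1}$ is saturated. Thus
$\A_j/\A_{j-1}\cong\E^j(-\gamma_jH)$, and
$$
\deg\G=\deg\E-e\sum_j\gamma_j\rk\E^j=\deg\E.
$$

\emph{On $\G$, the decoration vanishes along $H$.} Put $\N:=\det(\E)^{\otimes c}\otimes\L$. The map
$\phi_\eta$ sends
$$
\bigl(\E_{j_1}(-\gamma_{j_1}H)\otimes\cdots\otimes\E_{j_a}(-\gamma_{j_a}H)\bigr)^{\oplus b}
$$
to zero if $J\notin S(F;\phi)$, and into $\N(-\gamma_JH)\subseteq\N(-H)$ otherwise. So it defines a
homomorphism $\psi\colon(\G^{\otimes a})^{\oplus b}\to\N(-H)$ with $\psi_\eta=\phi_\eta$.

Lemma~\ref{HN} now yields
$$
\mu(\HN(\G);\psi)\le\deg\N-e-a\mu_0=h-e<0.
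$$
In particular, $\HN(\G)$ is non-trivial. Let $\G_i$ be its non-zero proper members. The saturated subsheaves
$\F_i:=\E\cap\G_{i,\eta}$, together with the weights of $\HN(\G)$, define a weighted filtration $F'$ of $\E$.
It agrees with $\HN(\G)$ at $\eta$, so $\mu(F';\phi)<0$. Since $\G(-BH)\subseteq\E$, the sheaf $\F_i$
contains $\G_i(-BH)$, which has the same rank. Therefore
$$
\mu(\F_i)\ge\mu(\G_i)-Be>\mu_0-Be.
$$
Lemma~\ref{cone}, applied to $F'$, gives an elementary filtration $F^*$ with $\mu(F^*;\phi)\le-1$ whose
non-zero proper members are among the $\F_i$. By \eqref{L} and \eqref{elem}, $L(F^*)\le2rB\cdot Be=C$.
\end{proof}

\subsection{Step 3}

Call an elementary filtration $F$ \emph{relevant} if $L(F)\le(aB+1)C$. This condition does not involve
$\delta$.

\begin{Prop}\label{test}
For every parameter $\delta$, a decorated sheaf is $\delta$-(semi)stable if and only if \eqref{ss} holds for
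all its relevant filtrations.
\end{Prop}

\begin{proof}
Assume \eqref{ss} for the relevant filtrations, and let $F$ be elementary with $L(F)>(aB+1)C$. By
Lemma~\ref{cone}, it is enough to show that $L(F)+\ol\delta\,\mu(F;\phi)>0$. This is clear if
$\mu(F;\phi)\ge0$. Otherwise, Theorem~\ref{B} provides a filtration $F^*$, which is relevant. Hence
$$
0\le L(F^*)+\ol\delta\,\mu(F^*;\phi)\le C-\ol\delta.
$$
With \eqref{elem}, we get $L(F)+\ol\delta\,\mu(F;\phi)\ge L(F)-aBC>0$.
\end{proof}

Let $\mathfrak S$ be the family of torsion free sheaves with Hilbert polynomial $P$ and
$\mu_{\max}\le\mu_0+Be$. It is bounded by Theorem~\ref{facts}~b).

\begin{Lem}\label{finite}
The set $\mathcal U$ of polynomials $M(F)$, for $F$ a relevant filtration of a sheaf in $\mathfrak S$, is
finite.
\end{Lem}

\begin{proof}
For such an $F$, \eqref{L} and \eqref{elem} give
$$
\sum_{i=1}^sw_i\bigl(\mu_0+Be-\mu(\E_i)\bigr)\le L(F)+C\le(aB+2)C.
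$$
All summands are non-negative and $w_i\ge1$, so $\mu(\E_i)\ge\mu_0-(aB+2)C$ for every $i$. By
Theorem~\ref{facts}~c), there are finitely many possibilities for the $P(\E_i)$. There are also finitely many
for the weights.
\end{proof}

\subsection{Step 4}

\begin{proof}[Proof of the Main Theorem]
Let $\wh\delta_1\prec\cdots\prec\wh\delta_m$ be the positive elements of the finite set
$$
\{1\}\cup\bigl\{\,-Q/z\ \big|\ Q\in\mathcal U,\ z\in\Z,\ 0<|z|\le aB\,\bigr\}.
$$
They have degree at most $n-1$. (The element $1$ only serves to make $m\ge1$.)

If $\E\notin\mathfrak S$, then by Proposition~\ref{A} the pair $(\E,\phi)$ is not semistable for any
parameter, $0$ included, and there is nothing to prove. Let $\E\in\mathfrak S$. By Proposition~\ref{test},
the (semi)stability of $(\E,\phi)$ is decided, for all parameters at once, by the signs of the functions
$$
f(\delta)=Q+z\delta,\qquad(Q,z)=\bigl(M(F),\mu(F;\phi)\bigr),\quad F\text{ relevant}.
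$$
Here $Q\in\mathcal U$, and $z$ is an integer with $|z|\le aB$. Either $f$ is constant, or
$f(\delta)=z(\delta-\delta_*)$ where $\delta_*=-Q/z$ lies in none of the open intervals
$(\wh\delta_i,\wh\delta_{i+1})$. In both cases the sign of $f$ is constant on each of these intervals, and at
a finite end point $f$ has that same sign or vanishes.

Consequently, (semi)stability is constant on each interval, semistability passes from an interval to its
finite end points, and stability passes from a finite end point to the interval. These are the implications
in i)--iv), with iv) being the case of the end point $\wh\delta_0=0$.

Finally, the notion of a family of decorated sheaves does not depend on $\delta$. The implications thus give
equalities of moduli functors in i), inclusions in ii) and iii), and the natural transformation forgetting
$\phi$ in iv). The moduli spaces corepresent these functors, and the asserted morphisms follow.
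\end{proof}

The same estimates describe the last interval, with the explicit threshold $C$.

\begin{Cor}
Let $\ol\delta>C$. Then $(\E,\phi)$ is $\delta$-(semi)stable if and only if every non-trivial weighted
filtration $F$ satisfies {\rm a)} $\mu(F;\phi)\ge0$ and {\rm b)} $M(F)\,(\succeq)\,0$ in case
$\mu(F;\phi)=0$.
\end{Cor}

\begin{proof}
Condition a) is necessary by Theorem~\ref{B}, and b) by definition. Conversely, a) and b) imply the hypothesis
of Proposition~\ref{A}. So every elementary $F$ has $L(F)\ge-C$, by \eqref{L} and \eqref{elem}. If
$\mu(F;\phi)\ge1$, then $L(F)+\ol\delta\,\mu(F;\phi)>0$. If $\mu(F;\phi)=0$, then b) applies.
\end{proof}

\begin{Rem}
By Kempf's rationality theorem \cite[Theorem 4.2]{Kempf}, a) says that $\phi_\eta$ is semistable for the action
of $\mathrm{SL}(\E_\eta)$. So a) and b) amount to asymptotic (semi)stability in the sense of \cite{Sch}. This
interpretation was not used above.
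\end{Rem}

\begin{thebibliography}{99}

\bibitem{FW} G.~Faltings, G.~W\"ustholz, \emph{Diophantine approximations on projective spaces},
Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{GLSS} T.L.~G\'omez, A.~Langer, A.H.W.~Schmitt, I.~Sols, \emph{Moduli spaces for principal bundles in
arbitrary characteristic}, Adv. Math. \textbf{219} (2008), 1177--1245; arXiv:math/0506511.

\bibitem{GS} T.L.~G\'omez, I.~Sols, \emph{Stable tensors and moduli space of orthogonal sheaves},
arXiv:math/0103150.

\bibitem{GSW} E.~Gonz\'alez, P.~Solis, C.~Woodward, \emph{Properness for scaled gauged maps},
arXiv:1606.01383.

\bibitem{HH} D.~Halpern-Leistner, A.~Fernandez Herrero, \emph{The structure of the moduli of gauged maps from
a smooth curve}, arXiv:2305.09632.

\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, second edition,
Cambridge University Press, 2010.

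\bibitem{Kempf} G.R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978),
299--316.

\bibitem{La} S.G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem{RR} S.~Ramanan, A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. (2)
\textbf{36} (1984), 269--291.

\bibitem{Sch0} A.H.W.~Schmitt, \emph{A universal construction for moduli spaces of decorated vector bundles
over curves}, Transform. Groups \textbf{9} (2004), 167--209; arXiv:math/0006029.

\bibitem{Sch} A.H.W.~Schmitt, \emph{Global boundedness for decorated sheaves}, Int. Math. Res. Not.
\textbf{2004}, no.~68, 3637--3671; arXiv:math/0405418.

\bibitem{Th} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math.
\textbf{117} (1994), 317--353.

\end{thebibliography}

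\end{document}
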